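\documentclass[aps,pra,reprint,notitlepage,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\gopt}{\gamma_{\rm opt}}
\newcommand{\dm}[1]{|#1\rangle\!\langle#1|}

\begin{document}

\title{Dimension-independent bounds on the optimal cost of error mitigation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noisy quantum device can cancel its own errors at the price of extra samples, and this price limits the size of the computations it can run. For probabilistic error cancellation with arbitrary noisy unitaries and state preparations, the optimal cost has been evaluated for special noise models, but the general upper and lower bounds can be far apart. We give a semidefinite program that determines the logarithm of the optimal cost within a factor of $4.6$, for every invertible noise channel in every dimension. The main step is to show that every unital channel equals $11/5$ times a mixture of unitaries minus $6/5$ times another. The coefficient $11/5$ cannot be lowered below $2$. For unital noise with jump probability $\epsilon$, the cost lies between $1+2\epsilon$ and $1+4.4\epsilon+O(\epsilon^2)$, and the slope $4.4$ cannot be lowered below $4$. For single-qubit noise we obtain the exact cost in closed form. We also show that the best previous general lower bound, the diamond norm of the inverse noise, can fall short by a factor proportional to the dimension, and that computing the cost accurately is NP-hard.
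\end{abstract}

\maketitle

\section{Introduction}

Quantum processors without full error correction can still estimate noiseless expectation values if they are run often enough. Probabilistic error cancellation~\cite{Temme,Endo,Berg} does this without bias. It writes each ideal gate as a signed combination of noisy operations and samples from that combination. The absolute sum of the coefficients is the cost of the gate, and the costs multiply along a circuit. The logarithm of the smallest possible cost therefore sets the exponential rate at which the sampling overhead grows.

Takagi~\cite{Takagi} formulated this optimization for a device that can program any unitary and any state preparation, each followed by a fixed noise channel. He solved it for depolarizing and dephasing noise and proved bounds for general noise. His upper bound requires a decomposition of the noise into programmable operations as an input. Such a decomposition was shown to exist for one and two qubits, with no estimate of its coefficients. His lower bound depends on a single entanglement fidelity.

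Later work strengthened the lower bound by treating \emph{every} channel as programmable~\cite{Jiang,Regula,Piveteau}. The cost then becomes the diamond norm of the inverse noise~\cite{Regula}. This settled further examples, including amplitude damping~\cite{Jiang,Regula}. Lower bounds for broader classes of mitigation protocols are also known~\cite{TEMG,Tsubouchi}. These results do not say what the original device can achieve, because the channels that attain the diamond norm generally need ancillas. To our knowledge, no efficiently computable quantity was known to approximate the optimal cost within a factor independent of the dimension.

The obstacle is the set of mixtures of unitaries. Beyond a single qubit it is smaller than the set of unital channels~\cite{Landau}, and testing membership in it is NP-hard~\cite{Lee}. Mendl and Wolf~\cite{Mendl} proved that every unital channel is an affine combination of unitary channels, and they introduced the least negative weight in such a combination as a measure. The best general bound on this weight that we know of is $d^2-2$ in dimension $d$, which follows from a theorem of Watrous~\cite{Watrous}. In the related task of simulating a unital channel by postselection with an ancilla of fixed size, the worst-case overhead was recently shown to be of order $\log d$~\cite{Kotowski}.

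Here we prove that the negative weight never exceeds $6/5$, while it can approach $1$. From this we obtain upper and lower bounds on the optimal cost whose logarithms differ by a universal factor, for all noise channels and all noise strengths. We then give explicit bounds for unital noise and an exact formula for single-qubit noise, and we show how far these results can be improved.

Our method comes from the noncommutative Grothendieck inequality~\cite{Pisier,Haagerup,Naor}. That inequality expands a unital channel in maps $\rho\mapsto U\rho V^\dagger$ with bounded total weight. These maps are generally not channels, so they cannot be programmed, and the new work lies in reaching $U=V$. Commutative analogues are found in Refs.~\cite{Nesterov,Friedland}, and a link between Grothendieck's inequality and mixtures of unitaries was noted in Ref.~\cite{Yu}.

\section{Preliminaries}

Suppose that each gate of a circuit is written as $\mU_i=\sum_\alpha\eta_{i,\alpha}\mathcal O_{i,\alpha}$, with real coefficients and implementable channels $\mathcal O_{i,\alpha}$. The cost of this decomposition is $\gamma_i=\sum_\alpha|\eta_{i,\alpha}|$. One runs $\mathcal O_{i,\alpha}$ with probability $|\eta_{i,\alpha}|/\gamma_i$ and multiplies the measured value by the sampled signs and by $\prod_i\gamma_i$. The resulting estimator is unbiased, and the number of samples that guarantees a given accuracy grows by the factor $\prod_i\gamma_i^2$~\cite{Temme}. We call the absolute sum of the negative coefficients the \emph{negative weight}. For a trace-preserving map the coefficients sum to one, so negative weight $s$ means cost $1+2s$.

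All maps below are linear, preserve Hermiticity, and act on $d\times d$ matrices with $d\ge2$. We write
\begin{equation}
\Ad_X(\rho)=X\rho X^\dagger,\qquad \mR_\tau(\rho)=\Tr[\rho]\,\tau ,
\end{equation}
and $\mD=\mR_{I/d}$. The Choi matrix of $\Theta$ is $J_\Theta=\sum_{ij}|i\rangle\!\langle j|\otimes\Theta(|i\rangle\!\langle j|)$, and $\Theta^\dagger$ is the adjoint map. We denote the unital channels by $\mK$ and the mixtures of unitary channels by $\mM$. Both sets are compact, convex, and closed under composition, and $\mD\in\mM\subseteq\mK$. A \emph{Kraus operator} of a channel is an operator that appears in some Kraus representation of it.

\section{Framework}

We use the setting of Ref.~\cite{Takagi}. The programmable operations are the mixtures of unitary channels and state preparations $\mR_{\dm{\psi}}$ on the whole $d$-dimensional system. For a noise channel $\mE$, the implementable operations are the maps $\mE\circ\Lambda$ with $\Lambda$ programmable. The optimal cost is the least cost of a decomposition of a unitary gate into implementable operations.

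A decomposition can exist only if $\mE$ is invertible as a linear map, which we assume from now on. The optimal cost then does not depend on the gate, and (see Appendix~\ref{app:form})
\begin{multline}\label{eq:gamma}
\gopt(\mE)=\min\big\{a+b+\|\tau\|_1\ \big|\ a,b\ge0,\ \Psi_\pm\in\mM,\\
\mE^{-1}=a\Psi_+-b\Psi_-+\mR_\tau\big\},
\end{multline}
where $\tau$ ranges over Hermitian operators.

Theorem~1 of Ref.~\cite{Takagi} concerns noise of the form $\mE=(1-\epsilon)\id+\epsilon_+\Lambda-\epsilon_-\Xi$, with $\Lambda,\Xi$ programmable, $\epsilon,\epsilon_\pm\ge0$, and $1-\epsilon>\epsilon_++\epsilon_-$. It states that
\begin{equation}\label{eq:old}
2F(\mE^{-1})-1\le\gopt(\mE)\le\frac1{1-2\epsilon_+},
\end{equation}
where $F(\Theta)=d^{-2}\Tr[J_{\id}J_\Theta]$. Theorem~3 of Ref.~\cite{Regula} states that for trace-preserving $\Theta$,
\begin{equation}\label{eq:diamond}
\|\Theta\|_\diamond=\min\big\{1+2s\ \big|\ \Theta=(1+s)\Lambda_+-s\Lambda_-\big\},
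\end{equation}
where $s\ge0$ and $\Lambda_\pm$ are arbitrary channels. Hence $\gopt(\mE)\ge\|\mE^{-1}\|_\diamond$. Since $0\le F\le1$ on channels, this bound is at least as strong as the lower bound in \eqref{eq:old}.

\section{Resource cost as a semidefinite program}

We relax \eqref{eq:gamma} by replacing mixtures of unitaries with unital channels:
\begin{multline}\label{eq:Gamma}
\Gamma(\mE)=\min\big\{a+b+\|\tau\|_1\ \big|\ a,b\ge0,\ \Phi_\pm\in\mK,\\
\mE^{-1}=a\Phi_+-b\Phi_-+\mR_\tau\big\}.
\end{multline}
A map belongs to $a\mK$ exactly when its Choi matrix is positive and both partial traces of that matrix equal $aI$. Thus $\Gamma$ is the value of a semidefinite program of size polynomial in $d$. The following theorem controls the loss in this relaxation (the proof is in Appendices~\ref{app:contraction}--\ref{app:unital}).

\begin{thm}\label{thm:unital}
For every $d$ and every $\Phi\in\mK$, there are $\Psi_\pm\in\mM$ such that
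\begin{equation}\label{eq:main}
\Phi=\tfrac{11}{5}\Psi_+-\tfrac65\Psi_- .
\end{equation}
Conversely, if $1\le\kappa<2$, then in some dimension there is a unital channel that is not of the form $\kappa\Psi_+-(\kappa-1)\Psi_-$ with $\Psi_\pm\in\mM$.
\end{thm}

Every unital channel can therefore be simulated by unitaries alone, with no ancilla, at cost at most $17/5$. The worst-case cost over all dimensions is at least $3$.

The proof has two parts. Truncating a Gaussian combination of Kraus operators replaces a channel by a random contraction $Y$, up to a small remainder. We then write $\Ad_Y$ as a signed mixture of unitaries, up to terms that depend only on $Y^\dagger Y$ and $YY^\dagger$. For a unital channel, the corresponding terms are multiples of $\mD$.

\section{Evaluation of resource cost}

Theorem~\ref{thm:unital} gives $\gopt\le\frac{17}5\Gamma$ at once. A constant factor per gate is too large a loss when the noise is weak and the circuit is long, so we also need to compare $\gopt-1$ with $\Gamma-1$. Our main result does both (the proof is in Appendices~\ref{app:kraus} and \ref{app:general}).

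\begin{thm}\label{thm:general}
For every $d$ and every invertible channel $\mE$,
\begin{equation}\label{eq:lower}
\|\mE^{-1}\|_\diamond\le\Gamma(\mE)\le\gopt(\mE)\le\tfrac{17}5\,\Gamma(\mE)
\end{equation}
and
\begin{equation}\label{eq:excess}
\gopt(\mE)-1\le\tfrac{23}5\,\big[\Gamma(\mE)-1\big].
\end{equation}
\end{thm}

By Bernoulli's inequality, $\Gamma\le\gopt\le\Gamma^{23/5}$. For a circuit with noise channels $\mE_i$, the logarithm of the optimal gate-by-gate overhead thus lies between $2\sum_i\ln\Gamma(\mE_i)$ and $4.6$ times that number. This holds however many qubits each noise channel correlates. Unlike \eqref{eq:old}, it needs neither a given decomposition of the noise nor a bound on its strength.

Theorem~\ref{thm:unital} also supplies the input that \eqref{eq:old} requires. Let $\mE=(1-\epsilon)\id+\epsilon\Lambda$ with an arbitrary channel $\Lambda$. Set $\nu=\|\Lambda(I)\|_\infty$ and $\sigma=[\nu I-\Lambda(I)]/d\ge0$. Then $\Lambda+\mR_\sigma\in\nu\mK$, so we may take $\epsilon_+=\frac{11}5\nu\epsilon$ and $\epsilon_-=\epsilon_+-\epsilon$. In every dimension this gives
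\begin{equation}\label{eq:nu}
\gopt(\mE)\le\frac1{1-\frac{22}5\nu\epsilon}\qquad\text{if }\nu\epsilon<\tfrac5{22}.
\end{equation}

For unital noise, a single number determines the cost up to a smaller factor. Define the \emph{jump probability} of $\mE$ as the least $\epsilon\ge0$ for which $\mE$ has a Kraus operator $A$ with $A^\dagger A\ge(1-\epsilon)I$. For example, $(1-\epsilon)\id+\epsilon\Lambda$ has jump probability at most $\epsilon$. We have the following bounds (the proof is in Appendix~\ref{app:jump}).

\begin{thm}\label{thm:jump}
Let $\mE$ be a unital channel with jump probability $\epsilon<1/2$. Then $\mE$ is invertible, $\Gamma(\mE)\le1/(1-2\epsilon)$, and
\begin{equation}\label{eq:jump}
\frac{1+\epsilon}{1-\epsilon}\le\|\mE^{-1}\|_\diamond\le\gopt(\mE)\le\frac{1+\frac75\epsilon}{(1-\epsilon)(1-2\epsilon)}.
\end{equation}
\end{thm}

For weak unital noise the cost lies between $1+2\epsilon$ and $1+4.4\epsilon+O(\epsilon^2)$, uniformly in $d$. Making all channels programmable would therefore reduce the growth rate of the overhead by a factor of at most $11/5+O(\epsilon)$.

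The next theorem limits further improvement (the proof is in Appendix~\ref{app:limits}).

\begin{thm}\label{thm:limits}
(a) For every integer $n\ge1$ and $0<\epsilon<1/2$, there is a unital channel $\mE$ with jump probability at most $\epsilon$ and
\begin{equation}
\gopt(\mE)\ge1+\frac{4n+2}{n+1}\,\epsilon .
\end{equation}

(b) For every even $d\ge4$ and $0<\epsilon<1$, there is a channel $\mE$ with
\begin{equation}
\|\mE^{-1}\|_\diamond\le1+\frac{2\epsilon}{1-\epsilon},\qquad
\Gamma(\mE)\ge1+\frac{(d/2-1)\epsilon}{1-\epsilon}.
\end{equation}

(c) Given the Choi matrix of a unital channel $\mE$, approximating $\gopt(\mE)$ to inverse-polynomial additive error is NP-hard under polynomial-time Turing reductions.
\end{thm}

By part (a), the worst-case slope in Theorem~\ref{thm:jump} lies between $4$ and $4.4$, and the constant in \eqref{eq:excess} cannot be smaller than $2$. Part (b) shows that $\Gamma$ cannot be replaced by the diamond norm in Theorem~\ref{thm:general}, since the two can differ by a factor exponential in the number of qubits. The noise in this example resets a subsystem, which is not a programmable operation. It has $\nu=d/2$, so the factor $\nu$ in \eqref{eq:nu} is also needed. Part (c) rules out an efficiently computable exact formula for all dimensions, unless ${\rm P}={\rm NP}$.

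For a single qubit an exact formula does exist (the proof is in Appendix~\ref{app:qubit}).

\begin{thm}\label{thm:qubit}
Let $d=2$, and let $\mE^{-1}$ act on Bloch vectors as $\vec r\mapsto Q\vec r+\vec u$. Let $\lambda_1,\lambda_2,\lambda_3$ be the singular values of $Q$, with one of them negated if $\det Q<0$. Set
\begin{equation}
x_0=1+\sum_j\lambda_j,\qquad x_i=1+2\lambda_i-\sum_j\lambda_j
\end{equation}
for $i=1,2,3$. Let $t_*$ be the point of $[-|\vec u|,|\vec u|]$ nearest to a median of $x_0,\dots,x_3$. Then
\begin{equation}\label{eq:qubit}
\gopt(\mE)=\Gamma(\mE)=|\vec u|+\frac14\sum_{\mu=0}^3|x_\mu-t_*| .
\end{equation}
The minimum is attained with at most four unitaries and two state preparations.
\end{thm}

As an example, consider zero-temperature relaxation for a time $\theta$, with decay time $T_1$ and coherence time $T_2\le2T_1$. Here $\lambda_1=\lambda_2=e^{\theta/T_2}$, $\lambda_3=e^{\theta/T_1}$, and $|\vec u|=\lambda_3-1$. We may take $t_*=x_1=x_2=-|\vec u|$, which gives
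\begin{equation}
\gopt=e^{\theta/T_1}+e^{\theta/\min\{T_1,T_2\}}-1 .
\end{equation}
At $T_2=2T_1$ this is the known value for amplitude damping~\cite{Jiang,Regula}. Additional dephasing costs nothing until $T_2$ falls below $T_1$.

\section{Conclusions}

We have determined the growth rate of the optimal overhead of probabilistic error cancellation up to a universal factor, for arbitrary noise on a device that programs unitaries and state preparations. For weak unital noise the worst-case rate is fixed to within ten percent, and for a single qubit the cost is exact. The general bounds rest on the fact that unital channels have bounded negative weight over the unitaries, which may be useful wherever channels are simulated without ancillas.

Two questions remain open. We have not found the best coefficient in Theorem~\ref{thm:unital}, which lies in $[2,11/5]$. Also, our proof of that theorem uses a separation argument, so for $d>2$ it shows that a cheap decomposition exists without listing its unitaries. It would be useful to have an efficient sampler, together with bounds on the circuit size of the sampled unitaries when the noise is local.

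\appendix

\section{Form of the optimal cost (Eq.~\eqref{eq:gamma})}\label{app:form}

If $\mU=\sum_\alpha\eta_\alpha\mE\circ\Lambda_\alpha$, then $\mE$ is surjective and hence invertible. The equation is equivalent to $\mE^{-1}=\sum_\alpha\eta_\alpha\Lambda_\alpha\circ\mU^{-1}$, and composition with $\mU^{-1}$ is a bijection of the programmable set. Collect the unitary terms with positive and negative coefficients into $a\Psi_+$ and $-b\Psi_-$, and the state preparations into $\mR_\tau$. The preparations cost at least $\|\tau\|_1$, with equality for the spectral decomposition of $\tau$. This proves \eqref{eq:gamma}.

Problem \eqref{eq:Gamma} is always feasible. For $\tau=\mE^{-1}(I/d)-I/d$, the map $\mE^{-1}-\mR_\tau$ is unital and trace preserving, and adding $b\mD$ makes it completely positive for large $b$. Problem \eqref{eq:gamma} is then feasible by Theorem~\ref{thm:unital}. Both minima are attained by compactness.

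If $\mE$ is unital, one may take $\tau=0$ in \eqref{eq:gamma}. Indeed, evaluating the constraint on $I$ gives $\tau\propto I$, so $\mR_\tau=\pm\|\tau\|_1\mD$ can be absorbed into the other terms at no extra cost.

\section{Contractions and mixtures of unitaries}\label{app:contraction}

Define the linear functional $p(\Theta)=\Tr[\Theta(I)]/d$. It equals $1$ on channels.

\begin{lem}\label{lem:contraction}
If $\|Y\|_\infty\le1$, there are $\Psi,\Psi'\in\mM$ such that
\begin{multline}\label{eq:contraction}
\Ad_Y-\mD\circ\Ad_Y-\Ad_Y\circ\,\mD+\mD\\
=\Psi-p(\Ad_Y)\,\Psi' .
\end{multline}
\end{lem}

\begin{proof}
For a projector $P$ of rank $l\ge1$, let $\mD_P(\rho)=\Tr[P\rho]P/l$. We first show that for $0<x\le1$,
\begin{equation}\label{eq:G}
\mG_{P,x}:=\Ad_{\sqrt xP+I-P}+(1-x)\mD_P\in\mM .
\end{equation}
We use the fact that Lindblad evolution with Hermitian jump operators is a mixture of unitaries~\cite{Kummerer}, and we recall the argument. For Hermitian $H$, let $\mL_H(\rho)=H\rho H-\frac12\{H^2,\rho\}$. The average of the two channels $\Ad_{\exp(\pm i\sqrt tH)}$ is $\id+t\mL_H+O(t^2)$. The product formula and the closedness of $\mM$ then give $\exp(t\sum_\mu\mL_{H_\mu})\in\mM$ for all $t\ge0$.

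Let $\{H_\mu\}$ be a Hermitian orthonormal basis of the operators on the range of $P$. Then $\sum_\mu H_\mu\rho H_\mu=\Tr[P\rho]P$ and $\sum_\mu H_\mu^2=lP$. Hence $\mL=l^{-1}\sum_\mu\mL_{H_\mu}$ satisfies $\mL(\rho)=\mD_P(\rho)-\frac12\{P,\rho\}$. It acts as $\mD_P-\id$ on the block $P\rho P$, as $-\frac12$ on the off-diagonal blocks, and as $0$ on the remaining block. Since $\mD_P$ is idempotent, $e^{t\mL}=\mG_{P,e^{-t}}$. This proves \eqref{eq:G}.

Composing $\mD$ with a unitary channel on either side leaves it unchanged. By the singular value decomposition we may therefore assume that $Y={\rm diag}(\sqrt{u_1},\dots,\sqrt{u_d})$ with $0\le u_1\le\dots\le u_d\le u_{d+1}:=1$. Let $P_l$ project onto the first $l$ basis vectors, and put $\delta_l=u_{l+1}-u_l$. We claim that
\begin{equation}\label{eq:Psi}
\Psi:=\Ad_Y+\sum_{l=1}^d\delta_l\mD_{P_l}\in\mM .
\end{equation}
By continuity it suffices to treat $u_1>0$. Set $x_l=u_l/u_{l+1}$, $Z_l=\sqrt{x_l}P_l+I-P_l$, and $\mG_l=\mG_{P_l,x_l}$. Then $Z_d\cdots Z_1=Y$, and
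\begin{equation}
\begin{aligned}
\mD_{P_l}\circ\mG_k&=\mD_{P_l} &&(k<l),\\
\Ad_{Z_k}\circ\,\mD_{P_l}&=x_k\mD_{P_l} &&(k>l).
\end{aligned}
\end{equation}
Expand $\mG_d\circ\dots\circ\mG_1$ according to the largest $l$ at which the second term of \eqref{eq:G} is chosen. That $l$ contributes $x_d\cdots x_{l+1}(1-x_l)\mD_{P_l}=\delta_l\mD_{P_l}$, and the remaining term is $\Ad_Y$. The composition thus equals $\Psi$, which proves \eqref{eq:Psi}.

Next let $\mB_l=\mD_{P_l}+\mD_{I-P_l}$ for $l<d$, and $\mB_d=\mD$. Each $\mB_l$ lies in $\mM$, because it is the average over independent Haar-random unitaries on the two blocks. For Hermitian $A$ put $\mT_A(\rho)=(\Tr[A\rho]I+\Tr[\rho]A)/d$. Expanding $\Tr[(I-P_l)\rho](I-P_l)$ shows that
\begin{equation}
\mD_{P_l}=(1-l/d)\,\mB_l+\mT_{P_l}-\mD .
\end{equation}
Insert this into \eqref{eq:Psi} and use $\sum_l\delta_lP_l=I-Y^2$, $\sum_l\delta_l=1-u_1$, and $\mT_I=2\mD$. The result is
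\begin{multline}
\Ad_Y-\mT_{Y^2}+\mD\\
=\Psi-\Big[u_1\mD+\sum_l\delta_l(1-l/d)\mB_l\Big].
\end{multline}
Here $\mT_{Y^2}=\mD\circ\Ad_Y+\Ad_Y\circ\,\mD$. The coefficients in the bracket are nonnegative and sum to $1-\Tr[I-Y^2]/d=p(\Ad_Y)$, so the bracket equals $p(\Ad_Y)\Psi'$ for some $\Psi'\in\mM$.
\end{proof}

\section{Gaussian rounding}\label{app:rounding}

Let $\mS$ be the set of completely positive maps $\Lambda$ with $\Lambda(I)\le I$ and $\Lambda^\dagger(I)\le I$. For a real linear functional $B$ on maps, let $M(B)=\max_{\Lambda\in\mS}B(\Lambda)$. This is nonnegative because $0\in\mS$.

Truncation of Gaussian sums is a standard tool for noncommutative Khintchine and Grothendieck inequalities~\cite{Musat,Naor}. We combine it with the optimality conditions for $M(B)$, which make the loss quadratic in the truncation error.

\begin{lem}\label{lem:rounding}
For every $B$ there is a map $\Lambda\in\mS$ such that
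\begin{equation}\label{eq:rounding}
\max_{\|Y\|_\infty\le1}B(\Ad_Y)\ge\tfrac8{17}M(B)+\tfrac1{34}B(\Lambda).
\end{equation}
\end{lem}

\begin{proof}
\emph{Duality.} The number $M=M(B)$ is the value of a semidefinite program for which $\mD/2$ is strictly feasible. The dual optimum is therefore attained and equals $M$. This gives operators $\phi,\psi\ge0$ with $\Tr\phi+\Tr\psi=M$ such that, for all matrices $Z$,
\begin{equation}
B(\Ad_Z)\le N(Z):=\Tr[\phi Z^\dagger Z]+\Tr[\psi ZZ^\dagger].
\end{equation}
Let $\sum_k\Ad_{K_k}\in\mS$ attain $M$. Then
\begin{equation}\label{eq:slack}
M=\sum_kB(\Ad_{K_k})\le\sum_kN(K_k)\le M .
\end{equation}
The positive semidefinite Hermitian form $Z\mapsto N(Z)-B(\Ad_Z)$ thus vanishes on every $K_k$. Its value does not change when an element of their span is added to its argument. For every $Y$ and every $X\in{\rm span}\{K_k\}$, we obtain
\begin{equation}\label{eq:shift}
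B(\Ad_Y)=N(Y)-N(Y-X)+B(\Ad_{Y-X}).
\end{equation}

\emph{Moments.} Take $X=\sqrt\lambda\sum_kg_kK_k$ with $\lambda=27/50$, where the $g_k$ are independent standard complex Gaussians. By \eqref{eq:slack}, $\Ex N(X)=\lambda M$. We also have the known bounds~\cite{Thorbjornsen,Buchholz}
\begin{equation}\label{eq:moments}
\Ex(X^\dagger X)^m\le m!\,\lambda^mI,\qquad\Ex(XX^\dagger)^m\le m!\,\lambda^mI .
\end{equation}
To verify the first, use Wick's formula to write $\Ex(X^\dagger X)^m/\lambda^m$ as the sum, over all permutations $\pi$ of $\{1,\dots,m\}$, of
\begin{equation}
\sum_{k_1,\dots,k_m}K_{k_1}^\dagger K_{k_{\pi(1)}}\cdots K_{k_m}^\dagger K_{k_{\pi(m)}} .
\end{equation}
Assign an auxiliary register to each index and read the product from the right. The first occurrence of an index applies $\sum_kZ_k\otimes\ket k$ and the second applies $\sum_kZ_k\otimes\bra k$, where $Z_k$ is $K_k$ or $K_k^\dagger$ as appropriate. These operators are contractions, because $\sum_kK_k^\dagger K_k\le I$ and $\sum_kK_kK_k^\dagger\le I$. Each of the $m!$ terms therefore has norm at most one. The second bound follows in the same way.

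\emph{Truncation.} For $x\ge0$ define
\begin{equation}
\begin{aligned}
\ell(x)&=\tfrac54x-\tfrac{125}{432}x^3,\\
h(x)&=\max\{\ell(x),\min\{x,1\}\}.
\end{aligned}
\end{equation}
The maximum of $\ell$ is $\ell(6/5)=1$, so $0\le h\le1$. We claim that
\begin{align}
h(x)^2-[h(x)-x]^2&\ge\tfrac32x^2-\tfrac{125}{216}x^4,\label{eq:h1}\\
[h(x)-x]^2&\le\tfrac1{125}+\tfrac{16}{729}x^6.\label{eq:h2}
\end{align}
The left side of \eqref{eq:h1} is $2xh(x)-x^2$ and the right side is $2x\ell(x)-x^2$, so \eqref{eq:h1} holds. For $x\le1$ we have $h(x)-x=\max\{\ell(x)-x,0\}$. Its maximum is $1/\sqrt{125}$, attained at $x=6/\sqrt{125}$. For $x\ge1$ we have $|h(x)-x|=x-1\le\frac4{27}x^3$. This proves \eqref{eq:h2}.

Write $X=V|X|$ with $V$ unitary, and set $Y=Vh(|X|)$ and $R=Y-X$. Then $Y$ is a contraction. Apply \eqref{eq:h1} to $|X|$ and to $V|X|V^\dagger=|X^\dagger|$, and use \eqref{eq:moments} with $m=2$. This gives
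\begin{equation}
\begin{aligned}
\Ex[N(Y)-N(R)]&\ge\big(\tfrac32\lambda-\tfrac{125}{108}\lambda^2\big)M\\
&=\tfrac{189}{400}M\ge\tfrac8{17}M .
\end{aligned}
\end{equation}
Likewise, \eqref{eq:h2} and \eqref{eq:moments} with $m=3$ bound the norms of $\Ex R^\dagger R$ and $\Ex RR^\dagger$ by
\begin{equation}
\tfrac1{125}+\tfrac{96}{729}\lambda^3=\tfrac{449}{15625}<\tfrac1{34}.
\end{equation}
Hence $\Lambda=34\,\Ex\Ad_R$ lies in $\mS$. Taking the expectation of \eqref{eq:shift} proves \eqref{eq:rounding}.
\end{proof}

\section{Proof of Theorem~\ref{thm:unital}}\label{app:unital}

\begin{proof}
Let $f$ be a real linear functional with $0\le f\le1$ on $\mM$. We show that $f\le11/5$ on $\mK$. Put $c=f(\mD)$ and define
\begin{equation}
\begin{aligned}
B(\Theta)&=f(\Theta-\mD\circ\Theta-\Theta\circ\mD),\\
B'(\Theta)&=-B(\Theta)-p(\Theta).
\end{aligned}
\end{equation}
For a contraction $Y$, Lemma~\ref{lem:contraction} gives $B(\Ad_Y)=f(\Psi)-p(\Ad_Y)f(\Psi')-c$. Therefore
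\begin{equation}
B(\Ad_Y)\le1-c,\qquad B'(\Ad_Y)\le c .
\end{equation}
Write $M=M(B)$ and $M'=M(B')$. On $\mS$ we have $p\le1$, so $B\ge-M'-1$ and $B'\ge-M-1$ there. Applying Lemma~\ref{lem:rounding} to $B$ and to $B'$ yields
\begin{equation}
\begin{aligned}
34(1-c)&\ge16M-M'-1,\\
34c&\ge16M'-M-1 .
\end{aligned}
\end{equation}
Sixteen times the first inequality plus the second gives $255M\le561-510c$, that is, $M\le\frac{11}5-2c$. A unital channel $\Phi$ lies in $\mS$ and satisfies $\mD\circ\Phi=\Phi\circ\mD=\mD$. Hence
\begin{equation}\label{eq:fbound}
f(\Phi)=B(\Phi)+2c\le\tfrac{11}5 .
\end{equation}

Now suppose that some $\Phi\in\mK$ lies outside the compact convex set $\frac{11}5\mM-\frac65\mM$. Then there is a functional $f_0$ with
\begin{equation}
f_0(\Phi)>\tfrac{11}5\max_\mM f_0-\tfrac65\min_\mM f_0 .
\end{equation}
Subtracting a multiple of $p$ preserves this inequality, so we may assume $\min_\mM f_0=0$. Choose $\alpha>\max_\mM f_0$ with $f_0(\Phi)>\frac{11}5\alpha$. Then $f=f_0/\alpha$ contradicts \eqref{eq:fbound}. This proves \eqref{eq:main}.

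For the converse we use the fermionic example of Haagerup and Itoh~\cite{Itoh}. Take $2n+1$ modes, and let $C_k$ be the creation operator of mode $k$, viewed as a map from the $n$-particle space to the $(n+1)$-particle space. Both spaces have dimension $\binom{2n+1}n$, and we identify them by a fixed unitary. Counting empty and occupied modes gives $\sum_kC_k^\dagger C_k=\sum_kC_kC_k^\dagger=(n+1)I$. Thus
\begin{equation}\label{eq:fermion}
\Phi_n=\frac1{n+1}\sum_k\Ad_{C_k}
\end{equation}
is a unital channel.

For a unit vector $z$, the operator $C_z=\sum_kz_kC_k$ creates a particle in a single mode. It is a partial isometry of rank $r=\binom{2n}n$. In particular $\|C_z\|_1=r$, and $\Tr[C_k^\dagger C_l]=r\delta_{kl}$ by polarization. Define a linear functional $w_n$ by
\begin{equation}\label{eq:w}
w_n(\Ad_Z)=\frac1{r^2}\sum_k\big|\Tr[C_k^\dagger Z]\big|^2 .
\end{equation}
It is nonnegative on completely positive maps. For unitary $U$,
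\begin{equation}
w_n(\Ad_U)=r^{-2}\max_{\|z\|=1}\big|\Tr[C_z^\dagger U]\big|^2\le1,
\end{equation}
whereas $w_n(\Phi_n)=(2n+1)/(n+1)$. Any decomposition $\Phi_n=\kappa\Psi_+-(\kappa-1)\Psi_-$ with $\kappa\ge1$ therefore has $\kappa\ge(2n+1)/(n+1)$, which tends to $2$.
\end{proof}

\section{Channels with a dominant Kraus operator}\label{app:kraus}

The next two lemmas treat unital channels that are close to a unitary. The polar decomposition of a leading Kraus operator was used for a similar purpose in Ref.~\cite{Carignan}. Here we need estimates in operator norm.

\begin{lem}\label{lem:dominant}
Let $\Phi\in\mK$, let $\Lambda$ be a channel, let $a>0$, and let $\sigma\ge0$ have trace $t$. Suppose that $a\Phi\circ\Lambda+\mR_\sigma-\id$ is completely positive and that $\mu:=(1-t)/a>1/2$. Then $\Phi$ has a Kraus operator $A$ with $A^\dagger A\ge\mu I$.
\end{lem}

\begin{proof}
Let $\{A_i\}$, $\{L_j\}$, and $\{S_k\}$ be Kraus representations of $\Phi$, $\Lambda$, and $\mR_\sigma$. Pad the first two with zeros to a common length of at least two. An inequality $\dm v\le WW^\dagger$ implies $\ket v=W\ket c$ for some $\|c\|\le1$. Applied to the Choi matrices, this gives
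\begin{equation}\label{eq:span}
I=\sqrt a\sum_{ij}c_{ij}A_iL_j+\sum_kc'_kS_k
\end{equation}
with $\|c\|_2^2+\|c'\|_2^2\le1$. Take the singular value decomposition of $(c_{ij})$ and absorb its unitaries into the two Kraus representations. We may then assume $c_{ij}=\|c\|_2\sqrt{q_i}\,\delta_{ij}$, where $q_1\ge q_2\ge\cdots$ is a probability vector.

Fix a unit vector $\xi$, and put $y_i=\|A_i^\dagger\xi\|^2$ and $m=\sum_iq_iy_i$. The $y_i$ sum to one because $\Phi$ is unital. Also $\sum_j\|L_j\xi\|^2=1$ and $\sum_k\|S_k\xi\|^2=t$. Take the expectation of \eqref{eq:span} in $\xi$. The Cauchy--Schwarz inequality gives
\begin{equation}
1\le\|c\|_2\sqrt{am}+\|c'\|_2\sqrt t\le\sqrt{am+t}.
\end{equation}
Therefore
\begin{equation}
\tfrac12<\mu\le m\le q_1y_1+q_2(1-y_1).
\end{equation}
The right side is nondecreasing in $y_1$ and is at most $1/2$ at $y_1=1/2$. Hence $y_1>1/2$, and the right side is at most $(q_1+q_2)y_1\le y_1$. Since $\xi$ was arbitrary, $A_1A_1^\dagger\ge\mu I$. The operator $A_1^\dagger A_1$ has the same spectrum.
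\end{proof}

\begin{lem}\label{lem:normal}
Let $\Phi\in\mK$ have a Kraus operator $A$ with $A^\dagger A\ge(1-\epsilon)I$, where $0\le\epsilon<1$. Then there are $\Psi_0,\Psi_1,\Psi_2\in\mM$ and $\Phi_1,\Phi_2\in\mK$ such that
\begin{align}
\Phi&=\Psi_0-\epsilon\Psi_1+\epsilon\Phi_1,\label{eq:n1}\\
\Psi_2\circ\Phi&=(1-\epsilon)\id+\epsilon\Phi_2.\label{eq:n2}
\end{align}
\end{lem}

\begin{proof}
If $\epsilon=0$, then $\Phi$ is unitary and both claims are clear. Let $\epsilon>0$. After composing $\Phi$ on the left with a unitary channel, we may assume $A\ge0$. Put
\begin{equation}
C=(I-A^2)^{1/2},\qquad S=[A^2-(1-\epsilon)I]^{1/2}.
\end{equation}
The map $\Phi-\Ad_A+\Ad_S$ is completely positive, and both it and its adjoint send $I$ to $\epsilon I$. It therefore equals $\epsilon\Phi_1$ with $\Phi_1\in\mK$, so that
\begin{equation}\label{eq:AS}
\Phi=\Ad_A-\Ad_S+\epsilon\Phi_1 .
\end{equation}
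If $X$ and $Y$ are commuting Hermitian operators with $X^2+Y^2=I$, then $X\pm iY$ are unitary and $\Ad_X+\Ad_Y=\frac12(\Ad_{X+iY}+\Ad_{X-iY})\in\mM$. Hence $\Psi_0=\Ad_A+\Ad_C$ and $\Psi_1=(\Ad_S+\Ad_C)/\epsilon$ lie in $\mM$. This proves \eqref{eq:n1}.

Next write $A=\sqrt{1-\epsilon}\cosh G$ and $S=\sqrt{1-\epsilon}\sinh G$, where $G\ge0$ has eigenvalues $g_j$. In the eigenbasis of $G$, the map $\Ad_A-\Ad_S$ multiplies the $(j,k)$ entry by $(1-\epsilon)\cosh(g_j-g_k)$. We undo the hyperbolic cosine with the hyperbolic secant distribution, which also appears in Refs.~\cite{Haagerup,Naor}. Its characteristic function is $1/\cosh x$, so
\begin{equation}
\Psi_2=\int_{-\infty}^\infty\frac{d\omega}{2\cosh(\pi\omega/2)}\,\Ad_{\exp(i\omega G)}\in\mM
\end{equation}
multiplies the $(j,k)$ entry by $1/\cosh(g_j-g_k)$. Applying $\Psi_2$ to \eqref{eq:AS} gives \eqref{eq:n2} with $\Phi_2=\Psi_2\circ\Phi_1$.
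\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

\begin{proof}
The first inequality in \eqref{eq:lower} follows from the triangle inequality and $\|\mR_\tau\|_\diamond=\|\tau\|_1$. The second follows from $\mM\subseteq\mK$. The third follows by applying Theorem~\ref{thm:unital} to $\Phi_\pm$ in \eqref{eq:Gamma}.

To prove \eqref{eq:excess}, take an optimal decomposition in \eqref{eq:Gamma}. Split $\tau=\tau_+-\tau_-$ into its positive and negative parts, with traces $t_\pm$, and put $s=b+t_-$. Trace preservation gives $a+t_+=1+s$, so $\Gamma=1+2s$. We bound the negative weight needed to express each part of
\begin{equation}\label{eq:parts}
\mE^{-1}=a\Phi_++\big(\mR_{\tau_+}-b\Phi_--\mR_{\tau_-}\big)
\end{equation}
in programmable operations. By Theorem~\ref{thm:unital}, the part in parentheses needs at most $\frac{11}5b+t_-\le\frac{11}5s$.

If $a\le2s$, Theorem~\ref{thm:unital} expresses $a\Phi_+$ with negative weight $\frac65a\le\frac{12}5s$.

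If $a>2s$, compose \eqref{eq:parts} on the right with $\mE$. Since $\mR_\sigma\circ\mE=\mR_\sigma$,
\begin{equation}
a\Phi_+\circ\mE+\mR_{\tau_+}-\id=b\Phi_-\circ\mE+\mR_{\tau_-},
\end{equation}
which is completely positive. Moreover $(1-t_+)/a=1-s/a>1/2$. By Lemma~\ref{lem:dominant}, the channel $\Phi_+$ satisfies the hypothesis of Lemma~\ref{lem:normal} with $\epsilon=s/a$. Hence
\begin{equation}
a\Phi_+=a\Psi_0-s\Psi_1+s\Phi_1 .
\end{equation}
Applying Theorem~\ref{thm:unital} to $\Phi_1$ gives negative weight at most $s+\frac65s\le\frac{12}5s$.

In both cases the total negative weight is at most $\frac{23}5s$. Thus $\gopt\le1+\frac{46}5s=1+\frac{23}5(\Gamma-1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:jump}}\label{app:jump}

\begin{proof}
By \eqref{eq:n2}, $\Psi\circ\mE=(1-\epsilon)\id+\epsilon\Phi$ for some $\Psi\in\mM$ and $\Phi\in\mK$. Since $\epsilon<1/2$, the right side is inverted by its Neumann series, as in Ref.~\cite{Takagi}. Thus $\mE$ is invertible and
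\begin{equation}\label{eq:neumann}
\mE^{-1}=\frac1{1-\epsilon}\sum_{k\ge0}\Big(\frac{-\epsilon}{1-\epsilon}\Big)^k\,\Phi^k\circ\Psi .
\end{equation}
Every $\Phi^k\circ\Psi$ is a unital channel. Collecting the even and the odd terms gives $\Gamma(\mE)\le1/(1-2\epsilon)$. The channel with $k=0$ lies in $\mM$, and each of the others costs at most $17/5$ by Theorem~\ref{thm:unital}. Hence
\begin{equation}
\gopt(\mE)\le\frac1{1-\epsilon}\Big(1+\frac{17}5\,\frac\epsilon{1-2\epsilon}\Big),
\end{equation}
which is the upper bound in \eqref{eq:jump}.

For the lower bound, use \eqref{eq:diamond} to write $\mE^{-1}=(1+s)\Lambda_+-s\Lambda_-$ with $\|\mE^{-1}\|_\diamond=1+2s$. It suffices to show $s\ge\epsilon/(1-\epsilon)$. This is immediate if $s\ge1$. If $s<1$, note that $(1+s)\mE\circ\Lambda_+-\id=s\,\mE\circ\Lambda_-$ is completely positive. Lemma~\ref{lem:dominant}, with $\Phi=\mE$, $a=1+s$, and $\sigma=0$, gives a Kraus operator $A$ of $\mE$ with $A^\dagger A\ge I/(1+s)$. By the definition of the jump probability, $1-\epsilon\ge1/(1+s)$, as required.
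\end{proof}

\section{Proof of Theorem~\ref{thm:limits}}\label{app:limits}

\begin{proof}
Parts (a) and (c) use the same construction. Given $\Phi\in\mK$ and $0<\epsilon<1/2$, add a qubit and define the unital channel
\begin{equation}
\mE_\Phi=(1-\epsilon)\id+\epsilon\,\Phi\otimes\Ad_{\sigma_1},
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Let $w$ be a linear functional that is nonnegative on completely positive maps and at most $1$ on $\mM$. We claim that
\begin{equation}\label{eq:flag}
\gopt(\mE_\Phi)\ge1+2\epsilon\,w(\Phi).
\end{equation}
For a map $\Theta$ on the enlarged system, let $\hat w(\Theta)$ be the value of $w$ on the map $\rho\mapsto\bra1\Theta(\rho\otimes\dm0)\ket1$. For a unitary $W$ we have $\hat w(\Ad_W)=w(\Ad_Y)$, where $Y=\bra1W\ket0$ is a contraction. The form $Y\mapsto w(\Ad_Y)$ is nonnegative and hence convex, and every contraction is a convex combination of unitaries. So $0\le\hat w(\Ad_W)\le1$.

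Expand $\mE_\Phi^{-1}$ in its Neumann series. The even powers of $\Phi\otimes\Ad_{\sigma_1}$ contribute zero to $\hat w$, and the odd powers contribute nonpositive terms. Keeping only the first power gives
\begin{equation}
\hat w(\mE_\Phi^{-1})\le-\frac{\epsilon\,w(\Phi)}{(1-\epsilon)^2}\le-\epsilon\,w(\Phi).
\end{equation}
By Appendix~\ref{app:form}, there is an optimal decomposition $\mE_\Phi^{-1}=(1+s)\Psi_+-s\Psi_-$ into mixtures of unitaries. It gives $\hat w(\mE_\Phi^{-1})\ge-s$, and \eqref{eq:flag} follows.

(a) Apply \eqref{eq:flag} to $\Phi_n$ and $w_n$ from \eqref{eq:fermion} and \eqref{eq:w}.

(b) On $\mathbb C^2\otimes\mathbb C^{d/2}$, let $\Lambda=\id\otimes\,\mR_{\dm0}$ and $\mE=(1-\epsilon)\id+\epsilon\Lambda$. Since $\Lambda^2=\Lambda$, we have $\mE^{-1}=(\id-\epsilon\Lambda)/(1-\epsilon)$, which gives the bound on the diamond norm. The operator $H=\sigma_3\otimes(2\dm0-I)$ is traceless and has norm one. The functional $g(\Theta)=\bra{00}\Theta(H)\ket{00}$ therefore vanishes on every $\mR_\tau$ and satisfies $|g|\le1$ on $\mK$. Since $g(\id)=1$ and $g(\Lambda)=2-d/2$,
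\begin{equation}
\Gamma(\mE)\ge g(\mE^{-1})=1+\frac{(d/2-1)\epsilon}{1-\epsilon}.
\end{equation}

(c) Lee and Watrous~\cite{Lee} proved that the following promise problem is NP-hard under polynomial-time Turing reductions. The input is the Choi matrix of a unital, trace-preserving, Hermiticity-preserving map $\Phi$, together with an integer $m$ in unary. Consider all such maps whose Choi matrix is within Frobenius distance $1/m$ of $J_\Phi$. In a yes-instance all of them lie in $\mM$, and in a no-instance none does.

We may reject if $\Phi$ is not completely positive. Otherwise form $\mE_\Phi$ with $\epsilon=1/(16dm)$. In a yes-instance $\Phi\in\mM$, so \eqref{eq:old} gives
\begin{equation}
\gopt(\mE_\Phi)\le\frac1{1-2\epsilon}\le1+2\epsilon+8\epsilon^2 .
\end{equation}
In a no-instance there is a Hermitian $G$ with $\|G\|_2=1$ such that $\Tr[GJ_\Phi]\ge\Tr[GJ_\Psi]+1/m$ for all $\Psi\in\mM$. The operator $G+I$ is positive and nonzero, and $J_\mD\propto I$. Hence $\alpha=\max_{\Psi\in\mM}\Tr[(G+I)J_\Psi]$ satisfies $0<\alpha\le2d$. The functional $w(\Theta)=\Tr[(G+I)J_\Theta]/\alpha$ is admissible in \eqref{eq:flag} and has $w(\Phi)\ge1+1/(2dm)$. Therefore
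\begin{equation}
\gopt(\mE_\Phi)\ge1+2\epsilon+16\epsilon^2 .
\end{equation}
An estimate with additive error below $4\epsilon^2$ distinguishes the two cases.
\end{proof}

\section{Proof of Theorem~\ref{thm:qubit}}\label{app:qubit}

\begin{proof}
Composing $\mE$ with unitary channels changes neither $\gopt$ nor $\Gamma$. As in the usual normal form for qubit maps~\cite{King}, we may therefore assume $Q={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$. This rotates $\vec u$ and preserves its length.

Consider a decomposition in \eqref{eq:Gamma}, and put $\Theta=a\Phi_+-b\Phi_-$ and $t=\Tr\tau$. Trace preservation gives $a-b=1-t$, so $\Theta(I)=(1-t)I$. Also $\Theta(\sigma_i)=\lambda_i\sigma_i$ and $\mE^{-1}(I)=I+\vec u\cdot\vec\sigma$. With $\sigma_0=I$, these conditions force
\begin{equation}\label{eq:qdec}
\tau=\frac{tI+\vec u\cdot\vec\sigma}2,\qquad
\Theta=\frac14\sum_{\mu=0}^3(x_\mu-t)\Ad_{\sigma_\mu}.
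\end{equation}
The Choi matrices of the four Pauli conjugations have orthogonal supports. Hence $a+b\ge\frac12\|J_\Theta\|_1=\frac14\sum_\mu|x_\mu-t|$. Since $\|\tau\|_1=\max\{|t|,|\vec u|\}$, the cost is at least
\begin{equation}\label{eq:qcost}
\frac14\sum_\mu|x_\mu-t|+\max\{|t|,|\vec u|\}.
\end{equation}
Conversely, for every real $t$, Eq.~\eqref{eq:qdec} decomposes $\mE^{-1}$ into four unitaries and the preparations of the two eigenstates of $\tau$, at exactly this cost. So both $\Gamma$ and $\gopt$ equal the minimum of \eqref{eq:qcost} over $t$.

The first term of \eqref{eq:qcost} is $1$-Lipschitz in $t$, so the minimum is attained with $|t|\le|\vec u|$. On that interval the second term is constant. The first term is convex and is smallest at any median of the $x_\mu$. Its minimum on the interval is thus attained at $t_*$, which gives \eqref{eq:qubit}.
\end{proof}

\end{document}
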